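\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assum}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\hE}{\widehat E}
\newcommand{\Sfy}{\Sigma_{f|y}}
\newcommand{\hSfy}{\widehat\Sigma_{f|y}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}

\begin{document}
\title{Sufficient Forecasting Using Factors of Any Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a target that depends on $K$ latent factors through $L$ indices and an unknown link. Given $p$ predictors and $T$ observations, Fan, Xue and Yao estimated the sufficient directions at the rate $p^{-1/2}+T^{-1/2}$, assuming that every factor is pervasive. We allow arbitrary factor strengths $\lambda_1\ge\dots\ge\lambda_K$ and show that the minimax rate is
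\[
\frac1{\lambda_K}+\frac1{\sqrt T}\prod_{k=L}^K\Big(1+\frac{p}{T\lambda_k^2}\Big),
\]
truncated at one. The rate $T^{-1/2}+\lambda_K^{-1}$ therefore persists down to the spectral threshold $\sqrt{p/T}$. Below this threshold the directions can still be estimated if the weak factors appear in the inverse regression curve, and this proviso cannot be removed. The estimator permits serial and cross-sectional dependence. The upper and lower bounds agree up to constants for every number of indices and every profile of strengths.
\end{abstract}

\section{Introduction}

Forecasts from a large panel usually begin by summarizing the panel with a few latent factors (Stock and Watson, 2002). Fan, Xue and Yao (2017), hereafter FXY, let the target depend on $K$ factors through $L$ indices and an unknown link. They estimated the index directions by applying sliced inverse regression (Li, 1991) to principal components. Their Theorem 3.1 gives the rate $p^{-1/2}+T^{-1/2}$ for the sliced covariance matrix and its eigenvectors. It requires pervasive factors, meaning that all $K$ eigenvalues of the covariance of the common component are of order $p$.

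Later work on sufficient forecasting retains pervasiveness. Yu, Yao and Xue (2022) let $K$ diverge, and Luo, Xue, Yao and Yu (2022) added higher inverse moments, obtaining the rate $K^{3/2}p^{-1/2}+KT^{-1/2}$. Weak factors have mainly been studied for linear forecasts. Writing $\lambda_K$ for the smallest strength, the principal component theory of Bai and Ng (2023) needs $\lambda_K\gg 1+p/T$. Jiang, Uematsu and Yamagata (2025) correct the bias of the resulting regression, and Giglio, Xiu and Zhang (2023) screen the predictors so that a weak factor becomes strong within a subset. A further obstacle appears at strength $\sqrt{p/T}$, the spectral threshold of spiked covariance models (Baik, Ben Arous and P\'ech\'e, 2005; Onatski, Moreira and Hallin, 2013). We know of no published optimal rate for the sufficient directions on either side of it.

This paper determines that rate for fixed $K$. For strengths $\lambda_1\ge\dots\ge\lambda_K\ge1$, put
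\begin{equation}\label{rate}
\omega_k=1+\frac{\sqrt{p/T}}{\lambda_k},\qquad
r_{p,T}=\frac1{\lambda_K}+\frac1{\sqrt T}\prod_{k=L}^K\omega_k^2 .
\end{equation}
We construct an estimator with error $O_p(r_{p,T})$ and prove that no estimator is uniformly better. Three features of \eqref{rate} stand out. Factors above the threshold cost nothing beyond $\lambda_K^{-1}$, even if they are much weaker than $p/T$. Factors below the threshold do not prevent consistency, but their costs multiply. Finally, each additional index removes one term from the product, so a multi-index target is easier to handle than a single-index target on the same factors.

The closest methodological antecedent is Kong and Valiant (2018), who estimated explained variance from few observations through unbiased estimates of Krylov moments and proved lower bounds by moment matching. Our iteration is also related to partial least squares (Helland, 1988) and to diversified projections (Fan and Liao, 2022). The lower bound uses the bidiagonal reduction of Gaussian matrices (Silverstein, 1985; Dumitriu and Edelman, 2002), applied to spiked models by Bloemendal and Vir\'ag (2013). The new steps are a count of the dimensions gained by each iteration under unequal strengths, and a contraction argument for the reduction started at the response.

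Section 2 describes the model and the estimator, Section 3 gives the upper and lower bounds, and Section 4 discusses their scope. All proofs are in the Appendix.

\section{Sufficient forecasting}

\subsection{Factor models and forecasting}

We observe $T$ pairs $(x_t,y_{t+1})$ from
\begin{equation}\label{model}
y_{t+1}=h(\phi_1'f_t,\dots,\phi_L'f_t,\epsilon_{t+1}),\qquad x_t=Bf_t+u_t .
\end{equation}
Here $x_t\in\mathbb R^p$ and $f_t\in\mathbb R^K$. The link $h$ is unknown, $\epsilon_{t+1}$ is independent of $f_t$, and $f_t,u_t$ have mean zero. As in FXY, $\mathrm{cov}(f_t)=I$ and $B'B$ is diagonal. With distinct diagonal entries, this normalization fixes the factors up to a diagonal matrix of signs, always denoted by $S$.

Divide the range of $y_{t+1}$ into intervals $I_1,\dots,I_H$ of equal probability and define
\[
m_i=E(f_t\mid y_{t+1}\in I_i),\qquad \Sfy=\frac1H\sum_{i=1}^Hm_im_i' .
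\]
If $E(f_t\mid\phi_1'f_t,\dots,\phi_L'f_t)$ is linear, each $m_i$ belongs to the central subspace spanned by the $\phi_j$ (Li, 1991). If $\Sfy$ also has rank $L$, its leading eigenvectors $\psi_1,\dots,\psi_L$ form a basis of that subspace. These are the sufficient directions.

\subsection{Sufficient forecasting with weak factors}

Call a series $z_t$ computed from $(x_t,y_{t+1})$ an \emph{instrument}. The slice indicators are an example. Averaging $x_tz_t$ over some dates gives a vector whose inner product with $x_t$, at other dates, is a new instrument. This operation reweights each factor by its strength, so repeating it separates the factors. We run the iteration twice on disjoint data. The errors of the two runs are nearly orthogonal, which removes most of their effect on cross products.

Let $J=4(K-L)+5$ and $n=\lfloor T/(2J)\rfloor$. Cut the sample into consecutive stretches of length $n$ and keep $J$ alternate stretches as \emph{blocks}. The symbol $\hE$ denotes an average over one block. Put $\tau=1+\sqrt{p/T}$ and let $\nu\ge1$ be a tuning parameter.

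\medskip\noindent\textbf{Algorithm 1.}
\begin{itemize}
\item[] \emph{Step 1.} Form slices $\widehat I_i$ from the empirical quantiles of $y$ in block 1, and let $G_t=(1\{y_{t+1}\in\widehat I_i\})_{i\le H}$. Let $X_1,X_2$ be the $p\times n$ predictor matrices of blocks 1 and 2. Let $\widehat\sigma_k$ and the columns of $Z$ be the $K$ leading singular values and right singular vectors of $X_1'X_2$. Set
\[
A=\sqrt n\,X_2Z\,\diag(\widehat\sigma_k+n\tau)^{-1},\qquad g_t=(G_t',x_t'A)'.
\]
\item[] \emph{Step 2.} Start from $z_t=g_t$ and repeat the following $K-L$ times. On two unused blocks compute, respectively,
\[
\widehat C=\hE[x_tz_t'],\qquad \widehat\Theta=\widehat C'(\hE[x_tx_t']+I)\widehat C,
\]
and append $(I+\nu^{-2}\widehat\Theta)^{-1/2}\widehat C'x_t$ to $z_t$. Afterwards, draw a matrix $\Gamma$ with $K$ columns and independent $N(0,1)$ entries. Compute $\widehat B=\hE[x_tz_t']\Gamma$ on another unused block.
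\item[] \emph{Step 3.} Repeat Step 2 with unused blocks and a new $\Gamma$, obtaining $\widehat B_*$.
\item[] \emph{Step 4.} On the last block compute $\widehat\Sigma_x=\hE[x_tx_t']$ and $\widehat C_g=\hE[x_tg_t']$. Let $l_k,l_k^*$ be left and right null vectors of $\widehat B'\widehat\Sigma_x\widehat B_*-\mu\widehat B'\widehat B_*$ at the $k$th largest root $\mu$ of its determinant. Scale $v_k=\widehat Bl_k$ and $v_k^*=\widehat B_*l_k^*$ so that
\[
v_k'\widehat\Sigma_xv_k^*=1,\qquad \|\widehat C_g'v_k\|=\|\widehat C_g'v_k^*\|.
\]
Put $\widehat f_t=(v_1,\dots,v_K)'x_t$ and $\widehat f_t^*=(v_1^*,\dots,v_K^*)'x_t$.
\item[] \emph{Step 5.} On the same block compute $\widehat m_i=H\hE[\widehat f_tG_{it}]$ and $\hSfy=H^{-1}\sum_i\widehat m_i\widehat m_i'$. Return its leading eigenvectors $\widehat\psi_1,\dots,\widehat\psi_L$.
\end{itemize}
If Step 4 is not defined over the reals, set $\hSfy=0$.

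\subsection{Choices of tuning parameters}

The integers $K,L,H$ are fixed and known, with $H>L$. We take
\begin{equation}\label{nu}
\nu\asymp\prod_{k=L}^{K-1}\omega_k ,
\end{equation}
where an empty product equals one. If at most one factor is below the threshold $\sqrt{p/T}$, the choice $\nu=1$ is valid and no strength needs to be known. For a larger $\nu$, the proof gives the rate $\lambda_K^{-1}+T^{-1/2}\nu^2\omega_K^2$ whenever this tends to zero.

\section{Asymptotic properties}

We write $\|\cdot\|$ for the Euclidean and spectral norms. The model may vary with $(p,T)$, while $M\ge2$ and $q>4$ stay fixed.

\subsection{Assumptions}

\begin{assum}[Factors and loadings]\label{a1}\
\begin{enumerate}
\item[(1)] $\lambda_k\le(B'B)_{kk}\le M\lambda_k$ and $(B'B)_{k+1,k+1}\le(1-1/M)(B'B)_{kk}$.
\item[(2)] $E(f_t\mid\phi_1'f_t,\dots,\phi_L'f_t)$ is linear.
\item[(3)] The $L$ largest eigenvalues of $\Sfy$, and the gaps between them, are at least $1/M$.
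\item[(4)] Each factor $k$ is \emph{visible}, meaning $\lambda_k\ge M_0\sqrt{p/T}$, or \emph{relevant}, meaning $(\Sfy)_{kk}\ge1/M$. Here $M_0$ is a sufficiently large constant depending on $M,q,K,L$.
\end{enumerate}
\end{assum}

The strengths may have entirely different orders. Condition (4) is automatic for pervasive factors, and more generally when $\lambda_K\ge M_0\sqrt{p/T}$.

\begin{assum}[Data generating process]\label{a2}
The process $(f_t,u_t,\epsilon_{t+1})$ is strictly stationary, $\{u_t\}$ is independent of $\{(f_t,\epsilon_{t+1})\}$, and $E\|f_t\|^q\le M$. The distribution function $F_y$ of the target is continuous, and $E(\|f_t\|^2\mid y_{t+1})\le M$ whenever $1/(2H)\le F_y(y_{t+1})\le1-1/(2H)$. The strong mixing coefficients satisfy $\alpha(s)\le M(1-1/M)^s$. The absolute regularity coefficient at the block length satisfies $\beta(n)\to0$.
\end{assum}

\begin{assum}[Residuals]\label{a3}
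Let $U=(u_1,\dots,u_T)$.
\begin{enumerate}
\item[(1)] $E|v'u_t|^q\le M$ for every unit vector $v$.
\item[(2)] $P\{\|O'U\|^2>M(m+T)\}\to0$, uniformly over $m\le p$ and nonrandom $p\times m$ matrices $O$ with orthonormal columns.
\end{enumerate}
\end{assum}

The covariance $\Sigma_u$ of $u_t$ is unknown and need not be sparse. Assumption \ref{a3} holds, for example, for Gaussian residuals whose spectral density is bounded in norm. If every factor is relevant, one can omit $A$ from Step 1 and dispense with part (2).

\subsection{Rate of convergence}

\begin{thm}\label{upper}
Let Assumptions \ref{a1}--\ref{a3} and \eqref{nu} hold, and suppose $r_{p,T}\to0$. There is a random sign matrix $S$ such that
\[
\|\hSfy-S\Sfy S\|=O_p(r_{p,T}),\qquad
\min_\pm\|\widehat\psi_j\pm S\psi_j\|=O_p(r_{p,T})\quad(j\le L).
\]
\end{thm}

The bounds hold along every sequence of models satisfying the assumptions with the same constants. The same fit also estimates the indices and the inverse second moments.

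\begin{cor}\label{cor}
Assume the conditions of Theorem \ref{upper}.
\begin{enumerate}
\item[(a)] Suppose $\lambda_K\ge\sqrt{p/T}$. For an observation $(x_0,f_0)$ independent of the sample,
\[
\min_\pm|\widehat\psi_j'\widehat f_0\pm\psi_j'f_0|=O_p\big(T^{-1/2}+\lambda_K^{-1/2}+\sqrt{p/T}/\lambda_K\big).
\]
\item[(b)] On the last block, $H\hE[\widehat f_t\widehat f_t^{*\prime}G_{it}]=S\,E(f_tf_t'\mid y_{t+1}\in I_i)\,S+O_p(r_{p,T})$.
\end{enumerate}
\end{cor}

\begin{remark}
Assumptions \ref{a1}(2)--(3) enter only through the eigenvectors and the rank bound in Lemma \ref{step1}. That bound is automatic if the algorithm is run with $L=1$. Thus, when all factors are visible, both inverse moments are estimated at the rate $T^{-1/2}+\lambda_K^{-1}$ for any link. The same holds for the directional regression matrix of Luo et al.\ (2022), which is a polynomial in these moments and can detect symmetric links.
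\end{remark}

FXY do not impose our condition on $\beta(n)$ or Assumption \ref{a3}. For completeness we record that these conditions are unnecessary in the pervasive case. The argument is a routine perturbation bound in the spirit of Bai and Ng (2006).

\begin{prop}\label{perv}
Let all $\lambda_k\asymp p$. Drop the condition on $\beta(n)$, and replace Assumption \ref{a3} by $Eu_{it}^8\le M$ and $\|\Sigma_u\|\le M$. Then the original estimator of FXY satisfies the bounds of Theorem \ref{upper} with rate $T^{-1/2}+p^{-1}$.
\end{prop}

\subsection{Optimality}

Let $\mathcal P$ consist of the models satisfying Assumptions \ref{a1}(1)--(3) and \ref{a2} in which observations are independent over time, $f_t$ and $u_t$ are Gaussian, $\|\Sigma_u\|\le2$, and every factor is relevant. For large $M$, Theorem \ref{upper} applies to this class. Write $\Pi$ for the projection onto the central subspace.

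\begin{thm}\label{lower}
Fix $1\le L\le K$ and $H>L$. There are $M,c>0$, depending only on $K,L,H,q$, such that for all $T\ge2$, $p\ge2K$ and $\lambda_1\ge\dots\ge\lambda_K\ge1$,
\[
\inf_{\widetilde\Sigma}\sup_{\mathcal P}
P\Big\{\min_S\|\widetilde\Sigma-S\Sfy S\|\ge c\min(1,r_{p,T})\Big\}\ge\frac14 .
\]
If $L<K$, the same bound holds for estimating $\Pi$. The infimum includes randomized estimators and estimators that know the $\lambda_k$.
\end{thm}

Consequently, root-$T$ estimation is possible exactly when $\lambda_K\gtrsim\sqrt T+\sqrt{p/T}$. For a common order of strength $\lambda$, consistent estimation is possible exactly when
\[
\lambda\gg1+\sqrt{p/T}\;T^{-1/\{4(K-L+1)\}} .
\]
For instance, take $T\asymp p^{1/2}$, $K=2$ and $L=1$. Root-$T$ estimation begins at $\lambda\asymp p^{1/4}$, and consistency requires $\lambda\gg p^{3/16}$. The condition $\lambda\gg p/T$ would require $\lambda\gg p^{1/2}$.

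Our last result shows that Assumption \ref{a1}(4) cannot be deleted.

\begin{prop}\label{need}
Let $L=1$, $K\ge2$ and $p\ge2K$, and remove relevance from the definition of $\mathcal P$. For suitable constants $M,c>0$, if $1\le\lambda_K=\lambda_{K-1}\le c\sqrt{p/T}$, then
\[
\inf_{\widetilde\Pi}\sup_{\mathcal P}P\Big\{\min_S\|\widetilde\Pi-S\Pi S\|\ge1/4\Big\}\ge1/4 .
\]
\end{prop}

\section{Discussion}

Theorems \ref{upper} and \ref{lower} give the minimax rate of sufficient forecasting over the whole range of factor strengths. Below the spectral threshold, the conclusion concerns the directions and $\Sfy$, which describe how the target depends on the factors. We do not claim consistent individual indices there. The rate is a worst case over central subspaces, and particular subspaces may be easier. Adapting to \eqref{nu} when several factors are below the threshold remains open, as does the case of diverging $K$. Algorithm 1 is designed for its rate, and we have not assessed the finite-sample cost of its sample splitting.

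\appendix
\section{Appendix}

Below, $c,C$ are positive constants, $e_k$ is a coordinate vector, and $\|\cdot\|_q$ is the $L^q$ norm. We begin with three standard facts and a perturbation lemma.

\begin{lem}\label{std}
(a) (Davydov, 1968.) Under Assumption \ref{a2}, fixed scalar functions $a_t,b_t$ of $(f_t,u_t,\epsilon_{t+1})$ satisfy $\mathrm{var}(\hE[a_tb_t])\le C\|a_t\|_q^2\|b_t\|_q^2/T$.

(b) (Yu, 1994.) The joint law of the $J$ blocks is within total variation distance $(J-1)\beta(n)$ of the product of their marginal laws.

(c) (Weyl; Davis--Kahan, as in Yu, Wang and Samworth, 2015.) A symmetric perturbation of norm $\varepsilon$ moves each ordered eigenvalue of a symmetric matrix by at most $\varepsilon$. A unit eigenvector with eigenvalue gap $d$ moves, up to sign, by at most $2^{3/2}\varepsilon/d$.
\end{lem}

\begin{lem}\label{pencil}
Let $D=\diag(\mu_1,\dots,\mu_K)$ be positive with $\mu_{k+1}\le(1-c)\mu_k$, and let $\|\Delta_1\|,\|\Delta_2\|\le\varepsilon$. For small $\varepsilon$, the matrix
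\[
P(\mu)=I+\Delta_1-\mu D^{-1/2}(I+\Delta_2)D^{-1/2}
\]
is singular at exactly $K$ points. They are real and equal $\mu_k(1+O(\varepsilon))$. The left and right null vectors are proportional to $e_k+O(\varepsilon)$. All constants depend only on $c$ and $K$.
\end{lem}

\begin{proof}
For $\mu>0$ put $W=(I+\mu D^{-1})^{-1/2}$. Both $W$ and $\sqrt\mu D^{-1/2}W$ have norm at most one, so
\[
WP(\mu)W=\diag\{(\mu_i-\mu)/(\mu_i+\mu)\}+O(\varepsilon).
\]
For $\mu/\mu_k$ near one, the diagonal entries with $i\ne k$ are bounded away from zero. Hence the determinant changes sign between $\mu_k(1-C\varepsilon)$ and $\mu_k(1+C\varepsilon)$ for large $C$. This accounts for all $K$ roots. At the $k$th root, null vectors of $WP(\mu)W$ are proportional to $e_k+O(\varepsilon)$. Multiplication by $W$ preserves this form because $W_{kk}\ge1/2$ and $\|W\|\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{upper}}

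By Lemma \ref{std}(b), we may take the blocks to be independent. Since $r_{p,T}\to0$, we have $\lambda_K\to\infty$ and $\nu/\sqrt T\to0$.

Let $D=\diag(\mu_k)$ and $V$ contain the $K$ leading eigenvalues and eigenvectors of $\Sigma_x=BB'+\Sigma_u$. Define
\[
\xi_t=D^{-1/2}V'x_t,\qquad w_t=(I-VV')x_t,\qquad\Sigma_w=Ew_tw_t'.
\]
Then $x_t=VD^{1/2}\xi_t+w_t$, $E\xi_t\xi_t'=I$ and $Ew_t\xi_t'=0$.

\begin{lem}\label{pop}
We have $0\le\mu_k-(B'B)_{kk}\le M$ and $\|(I-VV')B\|\le C$. With suitable signs in $V$, the matrix $R_0=D^{-1/2}V'B$ equals $I+O(\lambda_K^{-1})$. Moreover, $E\|\xi_t\|^q\le C$ and $\|v'w_t\|_q\le C\|v\|$.
\end{lem}

\begin{proof}
Assumption \ref{a3}(1) gives $\|\Sigma_u\|\le M$. Weyl's inequality gives the first claim and $\|\Sigma_w\|\le M$. The second follows from $(I-VV')BB'(I-VV')\preceq\Sigma_w$.

Put $\ell_j=(B'B)_{jj}$. The columns $V_i$ and $B_j$ satisfy $(\mu_i-\ell_j)V_i'B_j=V_i'\Sigma_uB_j$. For $i\ne j$, the relative gaps therefore give
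\[
|(R_0)_{ij}|\le C\sqrt{\ell_j/\ell_i}\big/\max(\ell_i,\ell_j)\le C/\lambda_K .
\]
Also $R_0R_0'=I-D^{-1/2}V'\Sigma_uVD^{-1/2}=I+O(\lambda_K^{-1})$, which controls the diagonal. The moment bounds follow from $\xi_t=R_0f_t+D^{-1/2}V'u_t$ and $w_t=(I-VV')(Bf_t+u_t)$.
\end{proof}

Every instrument has the form $z_t=\gamma'G_t+v'x_t$. In expectations involving instruments, the coefficients and slices are held fixed. Define the \emph{signal} and \emph{size} of $z$ by
\[
\mathsf c(z)=E[\xi_tz_t],\qquad \mathsf s(z)=\{\|\gamma\|^2+v'(\Sigma_x+I)v\}^{1/2}.
\]
Lemma \ref{pop} gives $\|z_t\|_q\le C\mathsf s(z)$. When $\gamma=0$,
\begin{equation}\label{size}
\mathsf c(z)=D^{1/2}V'v,\qquad \mathsf s(z)\le C\{\|\mathsf c(z)\|+\|(I-VV')v\|\},\qquad E[w_tz_t]=\Sigma_wv .
\end{equation}
On a block independent of the coefficients, Lemma \ref{std}(a) yields, for any fixed vector $b$,
\begin{align}
(\hE-E)[z_t\tilde z_t]&=O_p(\mathsf s(z)\mathsf s(\tilde z)T^{-1/2}),\label{c1}\\
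E\{b'(\hE-E)[w_tz_t]\}^2&\le C\|b\|^2\mathsf s(z)^2/T,\label{c2}\\
\|\hE[w_tz_t]\|&=O_p(\tau\,\mathsf s(z)).\label{c3}
\end{align}
The last bound follows by summing \eqref{c2} over coordinates and using $\|E[w_tz_t]\|\le C\mathsf s(z)$. By expansion in an $\mathsf s$-orthonormal basis, \eqref{c1} and \eqref{c3} hold uniformly over any space of instruments of bounded dimension that is independent of the block.

\begin{lem}\label{step1}
Let $\mathsf C_g=E[\xi_tg_t']$. With probability tending to one, every coordinate of $g_t$ has size at most $C$, every row of $\mathsf C_g$ has norm at least $c$, and its $L$th singular value is at least $c$. Furthermore,
\begin{equation}\label{slice}
H\,E[\xi_tG_t']=(m_1,\dots,m_H)+O_p(T^{-1/2}+\lambda_K^{-1}).
\end{equation}
\end{lem}

\begin{proof}
By Chebyshev's inequality, the empirical distribution function has error $O_p(T^{-1/2})$ at any nonrandom point. By monotonicity, $F_y$ at the $i$th estimated cut point equals $i/H+O_p(T^{-1/2})$. The conditional moment bound then gives $HE[f_tG_{it}]=m_i+O_p(T^{-1/2})$. Since $E[\xi_tG_t']=R_0E[f_tG_t']$, we obtain \eqref{slice}. It implies the singular value bound and the row bound for relevant factors.

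It remains to study $A$. Write $X_i=VD^{1/2}\Xi_i'+W_i$ for $i=1,2$, so that
\[
X_1'X_2=\Xi_1D\Xi_2'+W_1'W_2 .
\]
With probability tending to one, the eigenvalues of $\Xi_i'\Xi_i/n$ lie in $[1/2,2]$. Lemma \ref{pop} and Assumption \ref{a3}(2) also give $\|W_i\|\le C\sqrt n\,\tau$. Let $O$ be an orthonormal basis of the column space of $W_1$. It has at most $n$ columns, is orthogonal to $V$, and is independent of block 2. The same two results give $\|O'W_2\|\le C\sqrt n$. Hence
\[
\|W_1'W_2\|\le Cn\tau,\qquad \|X_1'X_2(I-ZZ')\|\le Cn\tau ,
\]
where the second bound uses that $\Xi_1D\Xi_2'$ has rank $K$.

Put $\Delta=\diag(\widehat\sigma_k+n\tau)$. The signal matrix of $A'x_t$ is $\mathsf C_A=\sqrt nD\Xi_2'Z\Delta^{-1}$. Its columns are bounded, because $\|\Xi_1D\Xi_2'Ze_k\|\le\widehat\sigma_k+Cn\tau$. Also $\|(I-VV')A\|\le\sqrt n\|W_2\|/(n\tau)\le C$. This proves the size bound.

For a visible factor $j$, set $\eta=\sqrt n\,\Xi_2(\Xi_2'\Xi_2)^{-1}e_j$. Then $\|\eta\|\le\sqrt2$ and $\Xi_2'\eta=\sqrt ne_j$. Since $\sqrt n\|D\Xi_2'(I-ZZ')\|\le Cn\tau$,
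\[
\mathsf C_A\Delta Z'\eta=n\mu_je_j+O(n\tau),\qquad
\|\Delta Z'\eta\|\le\|X_1'X_2\eta\|+\sqrt2n\tau\le Cn(\mu_j+\tau).
\]
Thus row $j$ of $\mathsf C_A$ has norm at least $(\mu_j-C\tau)/\{C(\mu_j+\tau)\}$. This is bounded below when $M_0$ is large, since $\mu_j\to\infty$.
\end{proof}

From now on we condition on blocks 1 and 2. We prove the bounds along an arbitrary sequence of instruments $g$ having the three properties in Lemma \ref{step1}. They therefore hold uniformly over such $g$, and also unconditionally.

\begin{lem}\label{step2}
With probability tending to one, there is an invertible $Q$ such that $\widehat BQ=VD^{1/2}+N$ and $V'N=0$. The same holds for $\widehat B_*$, with $Q_*,N_*$. Let $Y$ and $\Omega$ be nonrandom matrices of bounded norm, with $Y$ having a bounded number of columns. Then
\begin{equation}\label{N}
\|N\|=O_p(\nu\tau),\qquad \|N'Y\|=O_p(1),\qquad
\|N'\Omega N_*\|=O_p(1+\nu^2\sqrt p/T).
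\end{equation}
\end{lem}

\begin{proof}
Let $z^{(i)}$ be the instrument vector after $i$ repetitions. In a given repetition, put $R=(I+\nu^{-2}\widehat\Theta)^{-1/2}$ and $\Theta=\widehat C'(\Sigma_x+I)\widehat C$. By \eqref{c1}, $\Theta/2\preceq\widehat\Theta\preceq2\Theta$ with probability tending to one. Since $R\widehat\Theta R\preceq\nu^2I$, all coordinates of all $z^{(i)}$ have size $O_p(\nu)$.

\emph{Each repetition gains a dimension.} We show that $\mathsf C=E[\xi_tz_t^{(K-L)\prime}]$ satisfies
\begin{equation}\label{full}
\|(\mathsf C\mathsf C')^{-1}\|=O_p(1).
\end{equation}
Tightness can be checked on subsequences. We may therefore assume that $\mathsf C_g$ and all ratios $\mu_k/\mu_j$ with $k\ge j$ converge.

Put $\nu_i=\prod_{k=L}^{L+i-1}\omega_k$, so that $\nu_i\le C\nu$ for $i\le K-L$. Let $\cC_i$ be the set of vectors $b\in\mathbb R^K$ for which some $z=a'z^{(i)}$ satisfies
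\[
\|a\|=O_p(1),\qquad \mathsf c(z)\to_pb,\qquad \mathsf s(z)=O_p(\nu_i).
\]
Here $a$ may depend on the blocks used to build $z^{(i)}$. The sets $\cC_i$ are increasing linear subspaces. The space $\cC_0$ contains the range of $\lim\mathsf C_g$. It therefore has dimension at least $L$ and contains a vector with no zero entry.

We prove by induction that $\dim\cC_i\ge L+i$. Only the case $\dim\cC_i=L+i<K$ requires an argument. Let $j$ be the first index with $e_j\notin\cC_i$. Then $j\le L+i$, since otherwise $\cC_i=\mathrm{span}(e_1,\dots,e_{L+i})$ would contain no vector with nonzero last entry. Define
\[
\mathcal V=\{b\in\cC_i:b_1=\dots=b_{j-1}=0\},\qquad
\Lambda=\lim\diag(0,\dots,0,1,\mu_{j+1}/\mu_j,\dots,\mu_K/\mu_j).
\]
The space $\mathcal V$ contains a vector with $b_j\ne0$.

Take $b\in\mathcal V$ and an associated instrument $z$. On the next block, $\hE[\xi_tz_t]\to_pb$ by \eqref{c1}. The same holds for the instruments associated with $e_1,\dots,e_{j-1}$. By subtracting $o_p(1)$ multiples of these from $z$, we can make the first $j-1$ entries of $\hE[\xi_tz_t]$ vanish exactly. This prevents errors in stronger factors from being amplified. Now put $v=\hE[x_tz_t]/\mu_j$, which equals $\widehat Ca$ for some $a=O_p(1)$. By \eqref{size} and \eqref{c3},
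\[
\mathsf c(v'x)=D\hE[\xi_tz_t]/\mu_j\to_p\Lambda b,\qquad
\mathsf s(v'x)=O_p(1+\nu_i\tau/\mu_j)=O_p(\nu_{i+1}),
\]
because $\tau/\mu_j\le\omega_j\le\omega_{L+i}$. The coefficient of $v'x_t$ on the appended vector $R\widehat C'x_t$ is $R^{-1}a$, and
\[
\|R^{-1}a\|^2=\|a\|^2+\nu^{-2}a'\widehat\Theta a=O_p(1).
\]
Thus $\Lambda\mathcal V\subset\cC_{i+1}$. If $\cC_{i+1}=\cC_i$, then $\Lambda\mathcal V\subset\mathcal V$. The relative gaps would give $e_j=\lim_{m\to\infty}\Lambda^mb/b_j\in\mathcal V$ for any $b\in\mathcal V$ with $b_j\neq0$, a contradiction.

We conclude that $\cC_{K-L}=\mathbb R^K$. Hence $\mathsf C$ times some $O_p(1)$ matrix converges to $I$, which proves \eqref{full}.

\emph{Normalization.} Given $\mathsf C$, the matrix $(\mathsf C\mathsf C')^{-1/2}\mathsf C\Gamma$ is a standard Gaussian $K\times K$ matrix. Therefore $\|(\mathsf C\Gamma)^{-1}\|=O_p(1)$. On the block defining $\widehat B$, we have $\hE[\xi_tz_t']\Gamma=\mathsf C\Gamma+O_p(\nu/\sqrt T)$. Its inverse $Q$ is thus $O_p(1)$, and $\widehat BQ=VD^{1/2}+N$ with $N=\hE[w_tz_t']\Gamma Q$.

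\emph{The remainder.} Let $\zeta_i=(\hE-E)[w_tz_t^{(i)\prime}]$, computed on the block where $x_tz_t^{(i)\prime}$ is averaged. By \eqref{size},
\[
E[w_tz_t^{(i+1)\prime}]=\Big(E[w_tz_t^{(i)\prime}],\ \Sigma_w\{E[w_tz_t^{(i)\prime}]+\zeta_i\}R\Big),\qquad\|R\|\le1 .
\]
By induction, $N$ equals $(N_0,N_1)$ multiplied on the right by an $O_p(1)$ matrix. Here $N_0$ collects the matrices $\Sigma_w^jE[w_tg_t']$ and $N_1$ collects the matrices $\Sigma_w^j\zeta_i$, for $0\le i,j\le K-L$. The matrix $N_0$ is nonrandom and bounded. By \eqref{c2}, for any $Y$ independent of this run of Step 2,
\[
\|N_1'Y\|_F=O_p(\nu T^{-1/2}\|Y\|_F),\qquad \|N_1\|_F=O_p(\nu\sqrt{p/T}).
\]
The first two claims in \eqref{N} follow. For the third, the runs are independent, so we may take $Y=\Omega N_{1*}$. This gives $\|N_1'\Omega N_{1*}\|=O_p(\nu^2\sqrt p/T)$, and the terms involving $N_0$ are $O_p(1)$.
\end{proof}

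\begin{proof}[Proof of Theorem \ref{upper}]
Write $r=r_{p,T}\asymp\lambda_K^{-1}+T^{-1/2}\nu^2\omega_K^2$ and
\[
\Upsilon=\widehat BQD^{-1}=VD^{-1/2}+ND^{-1}.
\]
Define $\Upsilon_*$ similarly. The coordinates of $\Upsilon'x_t=\xi_t+D^{-1}N'w_t$ have size $O_p(\nu\omega_K)$. Also $(1+\nu^2\sqrt p/T)/\lambda_K\le Cr$. By \eqref{c1} and \eqref{N},
\begin{align*}
\Upsilon'\widehat\Sigma_x\Upsilon_*&=I+D^{-1}N'\Sigma_wN_*D^{-1}+O_p(T^{-1/2}\nu^2\omega_K^2)=I+O_p(r),\\
\Upsilon'\Upsilon_*&=D^{-1}+D^{-1}N'N_*D^{-1}=D^{-1/2}\{I+O_p(r)\}D^{-1/2},\\
\Upsilon'\widehat C_g&=\mathsf C_g+D^{-1}N'E[w_tg_t']+O_p(T^{-1/2}\nu\omega_K)=\mathsf C_g+O_p(r).
\end{align*}
The last line also holds for $\Upsilon_*$.

Step 4 is unchanged when $\widehat B,\widehat B_*$ are replaced by $\Upsilon,\Upsilon_*$. Lemma \ref{pencil} shows that it is well defined with probability tending to one, and that
\[
v_k=c_k\Upsilon\{e_k+O_p(r)\},\qquad v_k^*=c_k^*\Upsilon_*\{e_k+O_p(r)\}
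\]
for scalars $c_k,c_k^*$. The first scaling condition gives $c_kc_k^*=1+O_p(r)$. The second gives $|c_k/c_k^*|=1+O_p(r)$, because row $k$ of $\mathsf C_g$ is bounded away from zero. Hence, for one sign matrix $S$,
\begin{equation}\label{fhat}
\widehat f_t=\{S+O_p(r)\}\Upsilon'x_t,\qquad \widehat f_t^*=\{S+O_p(r)\}\Upsilon_*'x_t ,
\end{equation}
where the remainders do not depend on $t$. The expansion of $\Upsilon'\widehat C_g$ and \eqref{slice} now give $\widehat m_i=Sm_i+O_p(r)$. This proves the matrix bound. The eigenvector bound follows from Assumptions \ref{a1}(2)--(3) and Lemma \ref{std}(c).
\end{proof}

\subsection{Proofs of Corollary \ref{cor} and Proposition \ref{perv}}

\begin{proof}[Proof of Corollary \ref{cor}]
In (a) we have $\nu\asymp1$ and $r\asymp T^{-1/2}+\lambda_K^{-1}$. Moreover,
\[
\Upsilon'x_0-f_0=(R_0-I)f_0+D^{-1/2}V'u_0+D^{-1}N'w_0=O_p(\lambda_K^{-1/2}+\tau/\lambda_K).
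\]
Combine this with \eqref{fhat} and Theorem \ref{upper}.

For (b), apply Lemma \ref{std}(a) and then \eqref{N}, with $Y=E[w_t\xi_t'G_{it}]$ and $\Omega=E[w_tw_t'G_{it}]$. This gives $\Upsilon'\hE[x_tx_t'G_{it}]\Upsilon_*=E[\xi_t\xi_t'G_{it}]+O_p(r)$. Since $u_t$ is independent of $(f_t,y_{t+1})$, the expectation equals $E[f_tf_t'G_{it}]+O(\lambda_K^{-1})$. Replacing $\widehat I_i$ by $I_i$ costs $O_p(T^{-1/2})$, as in \eqref{slice}. Now use \eqref{fhat}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{perv}]
Here averages use the full sample. The estimator of FXY slices the vectors $\widehat D^{-1/2}\widehat V'x_t$, where $\widehat D,\widehat V$ are the leading eigenpairs of $\hE[x_tx_t']$. Applying Lemma \ref{std}(a) entrywise, with exponent $\min(q,8)$, gives
\[
\|\hE[f_tf_t']-I\|=O_p(T^{-1/2}),\quad
\|\hE[f_tu_t']\|_F=O_p(\sqrt{p/T}),\quad
\|\hE[u_tu_t']-\Sigma_u\|_F=O_p(p/\sqrt T).
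\]
Thus $\|\hE[x_tx_t']-BB'\|/p=O_p(T^{-1/2}+p^{-1})$. By Lemma \ref{std}(c), $\widehat D^{-1/2}\widehat V'B=S+O_p(T^{-1/2}+p^{-1})$ and $\|\widehat D^{-1/2}\|=O_p(p^{-1/2})$.

Given the targets, a slice mean of $u_t$ has expected squared norm at most $Cp/T$, by independence and mixing. For large $\Delta$, with probability arbitrarily close to one, sample and population slices disagree only when $F_y(y_{t+1})$ is within $\Delta/\sqrt T$ of some $i/H$, $1\le i<H$. The contribution of those dates to the average of $\|f_t\|$ has expectation $O(\Delta/\sqrt T)$. Hence the slice means of $f_t$ equal $m_i+O_p(T^{-1/2})$, and both bounds follow.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}

The main lemma bounds the information in the data when the loadings are random. Let $p\ge T$, let $a$ have at most $K$ entries with $\|a\|\le1$, and let $0<\theta_k\le\theta_0\le1/20$. Draw $T$ independent centered Gaussian pairs $(f_t,\bar y_t)$ with $\mathrm{cov}(f_t)=I$, $\mathrm{var}(\bar y_t)=1$ and $\mathrm{cov}(f_t,\bar y_t)=a$. Independently, give $B$ independent $N(0,\diag(\theta_k)/\sqrt{pT})$ rows and $U$ independent $N(0,1)$ entries. Put $X=B(f_1,\dots,f_T)+U$, and let $\mathbb Q_{a,\theta}$ be the law of $(X,\bar y)$. Define
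\[
\Psi(z)=\sum_k\frac{a_k^2\theta_k}{1-z\theta_k},\qquad \|\Psi\|_\infty=\sup_{z\in\mathbb C,\,|z|\le5}|\Psi(z)|.
\]

\begin{lem}\label{tv}
For two such configurations, with $C$ depending only on $K$,
\[
\mathrm{TV}(\mathbb Q_{a,\theta},\mathbb Q_{\tilde a,\tilde\theta})\le C\big(\theta_0+\sqrt T\,\|\Psi-\widetilde\Psi\|_\infty\big).
\]
\end{lem}

\begin{proof}
\emph{Reduction to lengths.} Call an $m\times(m_++1)$ matrix a \emph{stage with state} $(P,Q,b)$ if it has the form $B^\circ F^{\circ\prime}+U^\circ$ with the following independent ingredients. The rows of $B^\circ$ are $N(0,P)$. The first row of $F^\circ$ is $b'$, and its other rows are $N(0,Q)$. The entries of $U^\circ$ are $N(0,1)$.

Rotate the time coordinates so that $\bar y$ lies along the first axis. Then $X$ becomes a stage with
\[
P=\diag(\theta_k)/\kappa,\qquad Q=I-aa',\qquad b=\|\bar y\|a+Q^{1/2}\eta ,
\]
where $\kappa=\sqrt{pT}$. Here and below, $\eta$ is a fresh standard Gaussian vector.

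For any stage, put $s=b'Pb$, $v=Pb/\sqrt{1+s}$ and $P_+=P-vv'$. Its first column is $\sqrt{1+s}\,\chi e$, where $\chi^2\sim\chi^2_m$ and $e$ is an independent uniform unit vector. Given this column, $B^\circ-\chi ev'$ has independent $N(0,P_+)$ rows. Rotate $e$ to the first axis, delete the first column, and transpose. The result is an $m_+\times m$ stage with state
\begin{equation}\label{state}
(Q,\ P_+,\ \chi v+P_+^{1/2}\eta),
\end{equation}
and it is independent of $e$.

After at most $2T$ stages the matrix is exhausted. The transformation is invertible, and the extracted directions are uniform and independent of the lengths under every configuration. It is therefore enough to compare the laws of $\|\bar y\|$ and the squared lengths $(1+s_k)\chi_k^2$. The number of rows $m_k$ of stage $k$ is at most $d_k$, where $d_k=p$ for odd $k$ and $d_k=T$ for even $k$.

Run \eqref{state} without noise from the configuration $(a,\theta)$, replacing $\|\bar y\|$ by $\sqrt T$, $\chi$ by $\sqrt m$, and $\eta$ by zero. Mark the resulting deterministic quantities with bars. Let $\overline{\mathbb Q}$ make $\|\bar y\|^2\sim\chi^2_T$ and the squared lengths independent, the latter with laws $(1+\bar s_k)\chi^2_{m_k}$. Apply the chain rule for Kullback--Leibler divergence, and use convexity to condition on the hidden states. Since $x-1-\log x\le(x-1)^2/x$, the law of the lengths under either configuration has divergence from $\overline{\mathbb Q}$ at most
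\begin{equation}\label{KL}
\frac12\sum_kd_kE(s_k-\bar s_k)^2 .
\end{equation}

\emph{A contraction.} Associate with a state the function
\[
\varphi(z)=b'P(I-\kappa zQP)^{-1}b,\qquad\varphi(0)=s .
\]
Since $P_+\preceq P$, every state has $\|P^{1/2}QP^{1/2}\|\le\theta_0/\kappa$. Thus $\varphi(z)=\sum_ic_i/(1-zt_i)$ with $c_i\ge0$, $\sum_ic_i=s$ and $0\le t_i\le\theta_0$. For $|z|\le5$ this gives $|1+\varphi(z)|\ge1+4s/5$.

The identity $\kappa z\,v'Q(I-\kappa zPQ)^{-1}v=(\varphi(z)-s)/(1+s)$ and the Sherman--Morrison formula show that a noiseless step maps $\varphi$ to
\[
(\mathcal T_m\varphi)(z)=m\,v'Q(I-\kappa zP_+Q)^{-1}v=\frac m{\kappa z}\Big\{1-\frac{1+s}{1+\varphi(z)}\Big\}.
\]
For two states,
\[
\Big|\frac{1+s}{1+\varphi}-\frac{1+\bar s}{1+\bar\varphi}\Big|
\le\frac{|s-\bar s|}{|1+\varphi|}+\frac{(1+\bar s)|\varphi-\bar\varphi|}{|1+\varphi||1+\bar\varphi|}
\le\frac94\|\varphi-\bar\varphi\|_\infty .
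\]
Put $\rho_k=\sqrt{d_k}\|\varphi_k-\bar\varphi_k\|_\infty$. Using the maximum principle, $m_k\le d_k$ and $d_kd_{k+1}=\kappa^2$, we obtain
\begin{equation}\label{contr}
\rho_{k+1}\le\tfrac12\rho_k+\varepsilon_{k+1},\qquad
\varepsilon_{k+1}=\sqrt{d_{k+1}}\,\|\varphi_{k+1}-\mathcal T_{m_k}\varphi_k\|_\infty .
\end{equation}
At the first stage, Sherman--Morrison shows that the noiseless value of $\sqrt p\,\varphi_1$ is $\sqrt T\,\Psi/(1+z\Psi)$. Also $|z\Psi|\le1/3$. Hence, under either configuration,
\[
\rho_1\le\varepsilon_1+3\sqrt T\|\Psi-\widetilde\Psi\|_\infty ,
\]
where $\varepsilon_1$ is $\sqrt p$ times the distance from $\varphi_1$ to its own noiseless value.

\emph{The accumulated noise.} Write the new vector in \eqref{state} as $\sqrt m\,v+\Delta$. Put $\sigma_k=\sqrt{d_k}s_k$ and $\zeta=|\chi-\sqrt m|+\|\eta\|$. The variable $\zeta$ is independent of the current state and has bounded fourth moment. From $v'Qv\le(\theta_0/\kappa)s/(1+s)$ and $p\ge T$,
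\[
\sqrt{d_{k+1}}\,m_k\,v'Qv\le\theta_0\sigma_k,\qquad
\sqrt{d_{k+1}}\,\Delta'Q\Delta\le\theta_0\zeta^2/\sqrt T .
\]
The corresponding bounds for the initial vector $b=\sqrt Ta+\Delta$ hold with $k=0$ and $\sigma_0=\sqrt T$. The symmetrized resolvents in $\varphi$ have norm at most $4/3$. Expanding the quadratic forms therefore gives
\[
E\sigma_{k+1}\le2\theta_0E\sigma_k+C\theta_0/\sqrt T,\qquad
E\varepsilon_{k+1}^2\le C\theta_0^2\big(E\sigma_k/\sqrt T+1/T\big).
\]
Summing over at most $2T$ stages yields $\sum_kE\sigma_k\le C\sqrt T$, and then $\sum_kE\varepsilon_k^2\le C\theta_0^2$. By \eqref{contr},
\[
\sum_kE\rho_k^2\le C\big(\theta_0^2+T\|\Psi-\widetilde\Psi\|_\infty^2\big).
\]
This bounds \eqref{KL}. Pinsker's inequality and the triangle inequality finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
\emph{A family of models.} Let $\Phi_a$ be the $K\times L$ matrix with $a_k>0$ in position $(k,\min(k,L))$ and zeros elsewhere. With $f_t$ and $\epsilon^\circ$ independent and standard Gaussian, put
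\[
y^\circ=\Phi_a'f_t+(I-\Phi_a'\Phi_a)^{1/2}\epsilon^\circ\sim N(0,I_L).
\]
Partition $\mathbb R^L$ into $H$ cells of probability $1/H$, taking the $l$th cell, for $l\le L$, of the form $\{y^\circ_i\le q_i\text{ for }i<l,\ y_l^\circ>q_l\}$. The first $L$ centroids form a nonsingular triangular matrix. Let $y_{t+1}$ be the label of the cell containing $y^\circ$, plus an independent uniform variable on $(0,1)$. The slices are then the cells, and $\Sfy=\Phi_a\Sigma_0\Phi_a'$ for a fixed positive definite $\Sigma_0$. In particular,
\begin{equation}\label{target}
(\Sfy)_{KK}=(\Sigma_0)_{LL}\,a_K^2,\qquad \Pi_{KK}=a_K^2\Big/\sum_{k\ge L}a_k^2 .
\end{equation}
Neither entry depends on the signs $S$.

Fix a small constant $\gamma>0$. Our baseline has $(B'B)_{kk}=\ell_k=2\gamma^{k-K}\lambda_k$. It has $a_k^2=\gamma^k$ for $k<L$, and $a_k^2=a_*:=\gamma^L/K$ for $k\ge L$. The $l$th eigenvalue of $\Sfy$ is comparable to $\gamma^l$, with constants free of $\gamma$. Hence, for small $\gamma$ and large $M$, all models whose $a_k^2$ and strengths are within a factor two of the baseline belong to $\mathcal P$. Unless stated otherwise, $\Sigma_u=I$ and the columns of $B$ are constant on disjoint supports.

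We construct pairs $a,\tilde a$ with
\begin{equation}\label{sep}
\tilde a_K^2/a_K^2\le1-\delta/2,\qquad |\tilde a_k^2/a_k^2-1|\le\delta/8\quad(k<K).
\end{equation}
By \eqref{target}, the values of $(\Sfy)_{KK}$ then differ by at least $c\delta$. So do the values of $\Pi_{KK}$ if $L<K$. If the two laws of the data are within total variation distance $1/4$, every estimator errs by at least $c\delta/2$ with probability at least $3/8$ under one of them.

\emph{The term $T^{-1/2}$.} Multiply $a_K^2$ by $1-\delta$ and keep $B$ fixed. Even with $(f_t,y^\circ)$ observed, the Gaussian Kullback--Leibler divergence is at most $CT\delta^2$. Thus $\delta=cT^{-1/2}$ is admissible.

\emph{The term $\lambda_K^{-1}$.} Let $v$ be the unit vector along the last column of $B$. In one model use strength $\ell_K$ and $\Sigma_u=I+vv'$. In the other use strength $\ell_K+1$, $\Sigma_u=I$ and $\tilde a_K^2=a_K^2\ell_K/(\ell_K+1)$. The Gaussian laws of $(x_t,y^\circ)$ coincide, and \eqref{sep} holds with $\delta=1/(\ell_K+1)$.

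\emph{The product term.} We choose small constants in the order $\gamma,c_1,\theta_0$. Put
\[
p_0=\lfloor p/2\rfloor,\qquad\theta_k=\ell_k\sqrt{T/p_0},\qquad \cK=\{k\ge L:\theta_k\le\theta_0/2\}.
\]
Then $\prod_{k\ge L}\omega_k^2\le C\prod_{k\in\cK}\theta_k^{-2}$. If $\cK$ is empty, the bound $T^{-1/2}$ suffices. Otherwise $K\in\cK$ and $p_0\ge T/\theta_0^2$. Set
\[
\delta=c_1\min\Big\{1,\ T^{-1/2}\prod_{k\in\cK}\theta_k^{-2}\Big\}.
\]
For $k\in\cK$, define
\[
\pi_k(w)=\prod_{i\in\cK\setminus\{k\}}(w-\theta_i),\qquad
\delta_k=\delta\,\frac{\theta_K^2\pi_K(\theta_K)^2}{\theta_k^2\pi_k(\theta_k)^2},\qquad
\tilde\theta_k=(1+\delta_k)\theta_k .
\]
Define $\tilde\pi_k$ in the same way from $\tilde\theta$. Since $\theta_{k+1}\le\gamma\theta_k$, we have $\delta_K=\delta$ and $\delta_k\le4^K\gamma^2\delta$ for $k<K$. Keep the baseline coefficients outside $\cK$, and for $k\in\cK$ put
\[
a_k^2=a_*\frac{\pi_k(\theta_k)}{\tilde\pi_k(\theta_k)},\qquad
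\tilde a_k^2=\frac{a_*}{1+\delta_k}\cdot\frac{\pi_k(\theta_k)^2}{\pi_k(\tilde\theta_k)\tilde\pi_k(\tilde\theta_k)} .
\]
Both quantities equal $a_*(1+O(\delta))$. Their ratio is
\[
\frac{\tilde a_k^2}{a_k^2}=\frac1{1+\delta_k}\prod_{i\in\cK\setminus\{k\}}\frac{(\theta_k-\theta_i)(\theta_k-\tilde\theta_i)}{(\tilde\theta_k-\theta_i)(\tilde\theta_k-\tilde\theta_i)} .
\]
It equals $(1+\delta)^{-1}(1+O(\gamma\delta))$ for $k=K$, and $1+O(\gamma^2\delta)$ otherwise. Thus \eqref{sep} holds. Comparing residues gives
\[
\sum_{k\in\cK}\Big(\frac{\tilde a_k^2\tilde\theta_k}{w-\tilde\theta_k}-\frac{a_k^2\theta_k}{w-\theta_k}\Big)
=\frac{a_*\delta\,\theta_K^2\pi_K(\theta_K)^2}{\prod_{k\in\cK}(w-\theta_k)(w-\tilde\theta_k)} .
\]
The numerator is at most $\delta\prod_{k\in\cK}\theta_k^2\le c_1T^{-1/2}$. Taking $w=1/z$ with $|z|=5$ shows that the functions formed from the indices in $\cK$ satisfy $\|\Psi-\widetilde\Psi\|_\infty\le Cc_1T^{-1/2}$.

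Place the factors in $\cK$ on the first $p_0$ predictors, with the random loadings of Lemma \ref{tv} and parameters $\theta$ or $\tilde\theta$. Place the other factors on the remaining predictors. Reveal those factors and predictors, the variables $y_l^\circ$ for $l<L$, and the uniform variables. Also reveal
\[
\bar y=\sigma^{-1}\Big(y_L^\circ-\sum_{k\ge L,\,k\notin\cK}a_kf_{kt}\Big),\qquad
\sigma^2=1-\sum_{k\ge L,\,k\notin\cK}a_k^2\ge\tfrac12 .
\]
The first $p_0$ predictors and $\bar y$ have the law in Lemma \ref{tv}, with coefficients $a_k/\sigma$ or $\tilde a_k/\sigma$. They are independent of the other revealed variables, whose law is the same under both hypotheses. The two mixtures are therefore within total variation distance $C(\theta_0+c_1)\le1/4$.

Finally, the random loadings must be normalized. Under either prior, with probability at least $0.95$, their Gram matrix is $D_0^{1/2}(I+\Delta)D_0^{1/2}$, where $D_0$ is its diagonal expectation and $\|\Delta\|\le Cp_0^{-1/2}$. Apply Lemma \ref{pencil} to its inverse, with $\Delta_1=0$. The Gram matrix is diagonalized by an orthogonal matrix $I+O(p_0^{-1/2})$, and the strengths change by a relative amount $O(p_0^{-1/2})$. All factors in $\cK$ enter the same index, so the rotated model belongs to our family. Its coefficients move by
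\[
O(p_0^{-1/2})=O(\theta_0\delta/c_1).
\]
For small $\theta_0$, this preserves membership in $\mathcal P$ and the separation in \eqref{target}. Some model in $\mathcal P$ thus has error probability at least $3/8-0.05>1/4$. Taking the largest of the three lower bounds proves the theorem.
\end{proof}

\subsection{Proof of Proposition \ref{need}}

\begin{proof}
Use the last construction with $L=1$, $\cK=\{K-1,K\}$ and $\theta=2\lambda_K\sqrt{T/p_0}$. Give each factor $k\le K-2$ the strength $\ell_k/\gamma$ and the coefficient zero. For the last two factors, compare
\begin{align*}
(\theta_{K-1},\theta_K)&=(\theta/\gamma,\ \theta),&(a_{K-1},a_K)&=(1/2,\,0),\\
(\tilde\theta_{K-1},\tilde\theta_K)&=(\theta/\gamma^2,\ \theta/\gamma),&(\tilde a_{K-1},\tilde a_K)&=(0,\,1/2).
\end{align*}
Then $\Psi=\widetilde\Psi$. If $c$ is small, all four parameters are at most $\theta_0$ and $p_0\ge T/\theta_0^2$. Lemma \ref{tv} bounds the total variation distance by $1/4$. After normalizing the loadings as above, with probability at least $0.95$ the model belongs to the enlarged class, and $\Pi_{KK}$ is below $1/4$ under the first prior and above $3/4$ under the second. The same testing argument applies.
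\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bai, J. and Ng, S. (2006). Confidence intervals for diffusion index forecasts and inference for factor-augmented regressions. \emph{Econometrica} 74, 1133--1150.
\item Bai, J. and Ng, S. (2023). Approximate factor models with weaker loadings. \emph{J. Econometrics} 235, 1893--1916.
\item Baik, J., Ben Arous, G. and P\'ech\'e, S. (2005). Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} 33, 1643--1697.
\item Bloemendal, A. and Vir\'ag, B. (2013). Limits of spiked random matrices I. \emph{Probab. Theory Related Fields} 156, 795--825.
\item Davydov, Y. A. (1968). Convergence of distributions generated by stationary stochastic processes. \emph{Theory Probab. Appl.} 13, 691--696.
\item Dumitriu, I. and Edelman, A. (2002). Matrix models for beta ensembles. \emph{J. Math. Phys.} 43, 5830--5847.
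\item Fan, J. and Liao, Y. (2022). Learning latent factors from diversified projections and its applications to over-estimated and weak factors. \emph{J. Amer. Statist. Assoc.} 117, 909--924.
\item Fan, J., Xue, L. and Yao, J. (2017). Sufficient forecasting using factor models. \emph{J. Econometrics} 201, 292--306. arXiv:1505.07414.
\item Giglio, S., Xiu, D. and Zhang, D. (2023). Prediction when factors are weak. Working paper.
\item Helland, I. S. (1988). On the structure of partial least squares regression. \emph{Comm. Statist. Simulation Comput.} 17, 581--607.
\item Jiang, P., Uematsu, Y. and Yamagata, T. (2025). Bias correction in factor-augmented regression models with weak factors. arXiv:2509.02066.
\item Kong, W. and Valiant, G. (2018). Estimating learnability in the sublinear data regime. arXiv:1805.01626.
\item Li, K.-C. (1991). Sliced inverse regression for dimension reduction. \emph{J. Amer. Statist. Assoc.} 86, 316--327.
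\item Luo, W., Xue, L., Yao, J. and Yu, X. (2022). Inverse moment methods for sufficient forecasting using high-dimensional predictors. \emph{Biometrika} 109, 473--487.
\item Onatski, A., Moreira, M. J. and Hallin, M. (2013). Asymptotic power of sphericity tests for high-dimensional data. \emph{Ann. Statist.} 41, 1204--1231.
\item Silverstein, J. W. (1985). The smallest eigenvalue of a large dimensional Wishart matrix. \emph{Ann. Probab.} 13, 1364--1368.
\item Stock, J. H. and Watson, M. W. (2002). Forecasting using principal components from a large number of predictors. \emph{J. Amer. Statist. Assoc.} 97, 1167--1179.
\item Yu, B. (1994). Rates of convergence for empirical processes of stationary mixing sequences. \emph{Ann. Probab.} 22, 94--116.
\item Yu, X., Yao, J. and Xue, L. (2022). Nonparametric estimation and conformal inference of the sufficient forecasting with a diverging number of factors. \emph{J. Bus. Econom. Statist.} 40, 342--354.
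\item Yu, Y., Wang, T. and Samworth, R. J. (2015). A useful variant of the Davis--Kahan theorem for statisticians. \emph{Biometrika} 102, 315--323.
\end{list}

\end{document}
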